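\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\EE}{\overline{\mathbb E}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\us}{\underline s}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
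\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Diffusion limit for a stochastic kinetic problem with square integrable driving process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
We prove that a linear BGK equation with a large, rapidly varying random potential converges in distribution, in the diffusive scaling, to a Stratonovich stochastic heat equation. The potential needs only a second moment in $L^\infty_x$ and Hannan's summability condition. No Markov property and no spatial regularity are used, and the velocities need only a finite variance. Up to an explicit initial layer, the convergence is strong in $L^2$, uniformly in time. Counterexamples show that both conditions on the potential are sharp. We also show that, for bounded velocities, an invariance principle for the potential in $C^1$ is by itself sufficient, whereas an invariance principle in every $C^\beta$ with $\beta<1$ is not.

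\tableofcontents

\section{Introduction}

Kinetic equations with a small mean free path are well approximated by diffusion equations. This goes back to \cite{LK,BLP}; see \cite{DGP} for general linear collision operators and \cite{CMT} for recent quantitative results.

A second classical limit concerns differential equations forced by a fast centered process, whose solutions converge in distribution to diffusions \cite{Kha,PSV}. Debussche and Vovelle \cite{DV} combined the two limits. Later work covers fractional limits \cite{DM}, radiative transfer \cite{DDV}, random force fields \cite{DV2} and the averaging regime \cite{BRR}. These articles take a Markov forcing and rely on perturbed test functions.

We study the model of \cite{DV,RR}, posed on $\R^+\times\T^d\times V$:
\begin{gather}
\partial_t f^\eps+\frac1\eps a(v)\cdot\nabla_x f^\eps=\frac1{\eps^2}(\rho^\eps\M-f^\eps)+\xi^\eps f^\eps,\qquad f^\eps(0)=f_0^\eps, \label{eq:kin}\\
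\xi^\eps(t,x)=\frac1\eps\, m\Big(\frac t{\eps^2},x\Big). \label{eq:xi}
\end{gather}
Here $\rho^\eps=\int_V f^\eps d\mu$ is the density of particles, $a(v)$ is their velocity, $\M$ is the equilibrium, and the random field $m$ creates or destroys particles. The expected limit is
\begin{equation}\label{eq:strato}
d\rho=\dv(K\nabla\rho)\,dt+\rho\circ dW,
\end{equation}
where $W$ is the Wiener process that arises as the limit of $\zeta^\eps(t)=\int_0^t\xi^\eps(s)\,ds$.

In \cite{DV}, this limit is proved for Markov processes bounded in $W^{1,\infty}(\T^d)$, with the remark that suitable exponential moments would suffice. Rakotonirina-Ricquebourg \cite{RR} reached polynomial moments. His theorem is, to our knowledge, the best available for unbounded $m$. It requires a Markov process in $C^{2\lfloor d/2\rfloor+4}(\T^d)$ with at least $16$ moments, a Lipschitz coupling, and two conditions on the generator. It also requires bounded velocities, $K>0$, and $24$ moments of the initial data. The density then converges in $C([0,T],H^{-\sigma}_x)$ for $\sigma>0$. It converges in $L^2([0,T],L^2_x)$ under a further assumption, which excludes discrete velocities.

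Our main result, Theorem~\ref{thm:main}, needs two moments of $m$, no derivative in $x$ and no Markov property. The velocities may be unbounded or discrete, $K$ may be singular, and the initial data need no moments. For a fixed initial datum, the density converges in $C([0,T],L^2_x)$. Theorem~\ref{thm:path} drops stationarity, moments and weak dependence altogether, at the price of one derivative in $x$. Theorem~\ref{thm:sharp} shows that these two results are sharp.

We do not use perturbed test functions. The solution is written by a Feynman--Kac formula, a standard tool for large random potentials (see for instance \cite{GB}). Along each particle path, we apply the martingale decomposition of Hannan \cite{Han,DMV} and an exponential supermartingale of the type used in \cite{Del}. The main new point is that all the resulting quadratic variations are bounded by one random variable, which does not depend on the path. The limit is then identified by a splitting scheme, in the spirit of \cite{BGR}.

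Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} collects preliminary facts. Section~\ref{sec:est} contains the main estimates. Theorems~\ref{thm:main}, \ref{thm:path} and~\ref{thm:sharp} are proved in Sections~\ref{sec:limit}, \ref{sec:path} and~\ref{sec:sharp} respectively.

\section{Assumptions and main result}\label{sec:main}

Throughout, $T>0$ is fixed, $\T^d=\R^d/\mathbb Z^d$, and $\eps\to0$ along an arbitrary sequence in $(0,1]$. The measure space $(V,\mu)$ is $\sigma$-finite and countably generated.

\begin{hypothesis}\label{hyp:a}
We have $\M>0$, and $\nu=\M\mu$ is a probability measure. The function $a:V\to\R^d$ satisfies $\int|a|^2d\nu<\infty$ and $\int a\,d\nu=0$. We set $K=\int a\otimes a\,d\nu$.
\end{hypothesis}

Let $H=L^2(\T^d\times V,dx\otimes\nu)$, with inner product $(\cdot,\cdot)$ and norm $\norm\cdot$. The map $f\mapsto f/\M$ is an isometry from the space $L^2(\M^{-1})$ of \cite{RR} onto $H$, and we work with $h^\eps=f^\eps/\M$. The operator $\Pi h=\int h\,d\nu$ is the orthogonal projection of $H$ onto $L^2_x=L^2(\T^d)$. Thus $\rho^\eps=\Pi h^\eps$, and \eqref{eq:kin} reads
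\begin{equation}\label{eq:h}
\partial_t h^\eps=\mathcal L^\eps h^\eps+\xi^\eps h^\eps,\qquad \mathcal L^\eps=-\eps^{-1}a\cdot\nabla_x+\eps^{-2}(\Pi-1).
\end{equation}
Let $S^\eps(t)$ and $S(t)$ be the contraction semigroups generated by $\mathcal L^\eps$ on $H$ and by $\dv(K\nabla\cdot)$ on $L^2_x$. All solutions are mild solutions.

\subsection{Driving random term}

Let $(\eta_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence with values in a measurable space. Set $\F_k=\sigma(\eta_i,\ i\le k)$ and $\F_{-\infty}=\bigcap_k\F_k$. We cut $m$ into blocks $m_k(r,x)=m(k-1+r,x)$, $r\in[0,1)$, and measure them with the norm
\[
\tn u=\int_0^1\norm{u(r)}_{L^\infty(\T^d)}\,dr .
\]

\begin{hypothesis}[Second moment]\label{hyp:mom}
There is a measurable function $\mathfrak m$ such that $m_k(r,x)=\mathfrak m(r,x;\eta_k,\eta_{k-1},\dots)$ for all $k$. Moreover $\E\tn{m_0}^2<\infty$.
\end{hypothesis}

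Conditional expectations of blocks are taken in $L^1(\Omega\times[0,1)\times\T^d)$, with respect to the variable $\omega$. They satisfy $\tn{\E[u|\F_k]}\le\E[\tn u\,|\F_k]$. For $j\ge0$, define
\[
d_{k,j}=\E[m_k|\F_{k-j}]-\E[m_k|\F_{k-j-1}],\qquad \theta_j=\big(\E\tn{d_{0,j}}^2\big)^{1/2}.
\]

\begin{hypothesis}[Hannan's condition]\label{hyp:han}
We have $\E[m_0|\F_{-\infty}]=0$ and $\Theta=\sum_{j\ge0}\theta_j<\infty$.
\end{hypothesis}

By reverse martingale convergence, $m_k=\sum_{j\ge0}d_{k,j}$. Since $\theta_j^2\le4\E\tn{\E[m_j|\F_0]}^2$, Assumption~\ref{hyp:han} follows from the stronger condition
\begin{equation}\label{eq:gordin}
\sum_{k\ge1}\big(\E\tn{\E[m_k|\F_0]}^2\big)^{1/2}<\infty .
\end{equation}
Examples include stationary Ornstein--Uhlenbeck processes in $C(\T^d)$. They also include all moving averages $m_k=\sum_jc_j\eta_{k-j}$ with $\sum|c_j|<\infty$, where the $\eta_k$ are centered i.i.d.\ fields with $\E\norm{\eta_0}_\infty^2<\infty$.

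\begin{hypothesis}[Initial data]\label{hyp:init}
The norms $\norm{h_0^\eps}$ are bounded in probability, and $\rho_0^\eps=\Pi h_0^\eps$ converges in distribution in $L^2_x$ to $\rho_0$. The data $h_0^\eps$ are measurable for a $\sigma$-field $\I$ of one of the following two forms, where $\mathcal U$ is independent of $(\eta_k)_k$:
\begin{enumerate}[label=(\alph*)]
\item $\I=\mathcal U$;
\item $\I=\mathcal U\vee\F_0$, in which case \eqref{eq:gordin} is assumed.
\end{enumerate}
\end{hypothesis}

\subsection{Main result}

For a block $u$, write $\bar u=\int_0^1u(r)\,dr$. The fields $D_k=\sum_{j\ge0}\bar d_{k+j,j}$ form a stationary ergodic sequence of martingale differences, and $\E\norm{D_0}_\infty^2\le\Theta^2$. Let $Q$ be the covariance operator of $D_0$ in $L^2_x$, and let $F(x)=\E D_0(x)^2\le\Theta^2$. By orthogonality of martingale increments, the kernel of $Q$ is
\[
\E[D_0(x)D_0(y)]=\sum_{l\in\mathbb Z}\E[\bar m_0(x)\bar m_l(y)].
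\]
If $m$ is stationary in continuous time with integrable covariance, this is the kernel $\int_\R\E[m(0,x)m(t,y)]\,dt$ of \cite{DV,RR}.

Let $W$ be a $Q$-Wiener process independent of $\rho_0$. The It\^o form of \eqref{eq:strato} is
\begin{equation}\label{eq:lim}
d\rho=\dv(K\nabla\rho)\,dt+\tfrac12F\rho\,dt+\rho\,dW,\qquad\rho(0)=\rho_0 .
\end{equation}
For $u\in L^2_x$, the squared Hilbert--Schmidt norm of $uQ^{1/2}$ is $\int u^2F\le\Theta^2\norm u^2$. Hence \eqref{eq:lim} has a unique mild solution, with paths in $C([0,T],L^2_x)$ \cite[Chapter 7]{DPZ}.

Finally, the \emph{initial layer} is $\ell^\eps(t)=S^\eps(t)(1-\Pi)h_0^\eps$. It solves the equation without noise, and it vanishes if $f_0^\eps=\rho_0^\eps\M$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{hyp:a}--\ref{hyp:init} hold, and let $\rho$ solve \eqref{eq:lim}. Then $h^\eps-\ell^\eps$ converges in distribution to $\rho$ in $C([0,T],H)$, and
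\[
\norm{\ell^\eps(t)}\le\min\big(1,\eps\sqrt{2/t}\big)\norm{h_0^\eps}.
\]
Moreover, the following convergences hold in distribution.
\begin{enumerate}
\item $f^\eps\to\rho\M$ in $C([\delta,T],L^2(\M^{-1}))$ and in $L^p([0,T],L^2(\M^{-1}))$, for all $\delta>0$ and $1\le p<\infty$.
\item $\rho^\eps\to\rho$ in $C([0,T],H^{-\sigma}_x)$ for all $\sigma>0$.
\item $\rho^\eps\to\rho$ in $C([0,T],L^2_x)$ if $(f_0^\eps)_\eps$ is tight in $L^2(\M^{-1})$, for instance if $f_0^\eps=f_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains both assertions of \cite[Theorem 2.1]{RR}. Extend the Markov process of that paper to negative times, and let $\eta_k$ be its path on $[k-1,k]$. Let $E$ be its state space and $\gamma_{mix}\in L^1(\R^+)$ the rate in its coupling assumption. That assumption makes $(\eta_k)$ mixing, hence ergodic, and gives
\[
\norm{\E[m(t)|\F_0]}_\infty\le\gamma_{mix}(t)\big(\norm{m(0)}_E+\E\norm{m(0)}_E\big).
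\]
So \eqref{eq:gordin} holds as soon as $\E\norm{m(0)}_E^2<\infty$. In the Markov setting, $f_0^\eps$ is conditionally independent of the future of $m$ given $m(0)$. It can therefore be realized as a function of $m(0)$ and of an independent variable, which is case (b).
\end{remark}

It is natural to ask whether the convergence of $\zeta^\eps$ alone implies the diffusion limit. The next two theorems show that the answer depends on the topology, with a threshold at one derivative. Let $\Z=\{z\in C([0,T],C^1(\T^d)):z(0)=0\}$.

\begin{theorem}\label{thm:path}
Let Assumption~\ref{hyp:a} hold, with $a$ bounded. The map that sends $\rho_0$ and a smooth $z\in\Z$ to the solution of
\[
\partial_t\rho=\dv(K\nabla\rho)+\rho\,\partial_tz,\qquad\rho(0)=\rho_0,
\]
extends to a locally Lipschitz map $\Phi:L^2_x\times\Z\to C([0,T],L^2_x)$.

Let $\xi^\eps$ be arbitrary random elements of $L^1([0,T],C^1(\T^d))$, not necessarily of the form \eqref{eq:xi}. Suppose that $\norm{h_0^\eps}$ is bounded in probability and that $(\rho_0^\eps,\zeta^\eps)$ converges in distribution to $(\rho_0,\zeta)$ in $L^2_x\times\Z$. Then all the conclusions of Theorem~\ref{thm:main} hold with $\rho=\Phi(\rho_0,\zeta)$. If $\zeta$ is a Wiener process independent of $\rho_0$, then $\rho$ has the law of the solution of \eqref{eq:lim} driven by $\zeta$.
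\end{theorem}

For example, $\zeta$ may be a fractional Brownian motion with any Hurst index, and the data may depend on the whole noise.

\begin{theorem}\label{thm:sharp}
Let $d=1$, $V=\{-1,1\}$, $a(v)=v$, let $\nu$ be uniform, and let $h_0^\eps=1$. In each of the following cases there is a centered process $m$ with the stated properties such that, along some sequence $\eps\to0$, the mass $\int\rho^\eps(1,x)\,dx$ is not bounded in probability.
\begin{enumerate}
\item Given any nonnegative function $\psi(r)=o(r^2)$ as $r\to\infty$: the blocks $m_k$ are i.i.d., $\E\psi(\tn{m_0})<\infty$, and $\sup_{t,x}\E\,m(t,x)^2<\infty$.
\item Given any nonnegative sequence $c\in\ell^2\setminus\ell^1$: $m$ is Gaussian and constant in $x$, Assumption~\ref{hyp:mom} holds, $\E[m_0|\F_{-\infty}]=0$, and $\theta_j=c_j$ for all $j$.
\item $m$ is stationary and ergodic, $m$ and each of its derivatives are bounded by deterministic constants, and $\zeta^\eps\to0$ in probability in $C([0,T],C^\beta(\T))$ for all $\beta<1$.
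\end{enumerate}
\end{theorem}

In case (i), the covariance is bounded and \eqref{eq:lim} is well posed, yet the limit fails. Case (ii) says that Assumption~\ref{hyp:han} is optimal among conditions on the size of the $\theta_j$. It does not say that this assumption is necessary for every individual process.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}

The solution is an average of $\exp\int_0^t\xi^\eps(s,X_s)\,ds$ over particle paths $X$. For a fixed path, the exponent is a sum of martingales in the noise, up to a small error. Their increments are bounded by $\eps\tn{d_{k,j}}$, whatever the path. On a single event of large probability, this yields exponential moments of all orders (Lemma~\ref{lem:exp}).

It is then enough to approximate the exponent in mean square. We smooth the noise in $x$ and freeze the particle on short time intervals (Proposition~\ref{prop:approx}). The resulting splitting scheme converges by the deterministic diffusion limit and a finite-dimensional invariance principle.

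\section{Preliminary results}\label{sec:prelim}

\subsection{Feynman--Kac representation}

On an auxiliary space $(\Omega',\F',\mathbf P)$, let $v_t$ be the stationary process that is resampled from $\nu$ at the times of a Poisson process of rate $\eps^{-2}$. Let $X_0$ be independent of it and uniform on $\T^d$, and set
\[
X_t=X_0+\eps^{-1}\int_0^ta(v_s)\,ds,\qquad Z_t=(X_t,v_t).
\]
The process $Z$ is Markov, and $Z_t$ has law $dx\otimes\nu$ for every $t$. Conditioning on the collision times gives the Dyson series of $S^\eps$, so that
\begin{equation}\label{eq:markov}
\bE[g(Z_s)|Z_t]=(S^\eps(t-s)g)(Z_t),\qquad g\in H,\quad s\le t .
\end{equation}
For $g\in H$ and a bounded process $B$ on $\Omega'$, define $h[g,B](t)\in H$ by
\[
h[g,B](t)(Z_t)=\bE\big[g(Z_0)e^{B_t}\,\big|\,Z_t\big].
\]
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\norm{h[g,B](t)-h[g,B'](t)}^2\le\bE\big[g(Z_0)^2(e^{B_t}-e^{B'_t})^2\big].
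\end{equation}

\begin{lemma}\label{lem:FK}
Let $\xi(t,x,v)$ be measurable, with $\int_0^T\norm{\xi(t)}_\infty dt<\infty$. The problem $\partial_th=\mathcal L^\eps h+\xi h$, $h(0)=g\in H$, has a unique solution in $C([0,T],H)$. It equals $h[g,B]$ with $B_t=\int_0^t\xi(s,Z_s)\,ds$.
\end{lemma}

\begin{proof}
The $p$-th term of the Picard series is bounded by $(\int_0^T\norm\xi_\infty)^p\norm g/p!$. This gives existence, and uniqueness follows from Gronwall's lemma. By \eqref{eq:markov} and the Markov property, the $p$-th term evaluated at $Z_t$ is $\bE[g(Z_0)B_t^p/p!\,|Z_t]$. Summing over $p$ gives the formula.
\end{proof}

\subsection{The equation without noise}

The corrector in the proof of (i) below is that of Mellet \cite{Mel}. The expansion used for (ii) is classical; see \cite{CMT} for a systematic use of it.

\begin{lemma}\label{lem:det}
Let Assumption~\ref{hyp:a} hold.
\begin{enumerate}
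\item $\sup_{t\le T}\norm{S^\eps(t)u-S(t)u}\to0$, uniformly for $u$ in compact subsets of $L^2_x$.
\item $\norm{S^\eps(t)(1-\Pi)}_{H\to H}\le\min(1,\eps\sqrt{2/t})$.
\item $\sup_{t\le T}\norm{\Pi S^\eps(t)(1-\Pi)g}\to0$, uniformly for $g$ in compact subsets of $H$. With the $H^{-\sigma}_x$ norm, $\sigma>0$, the convergence is uniform on bounded subsets of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the Fourier mode $n\in\mathbb Z^d$, the operator $\mathcal L^\eps$ acts in $L^2(\nu)$ as $G=-i\eps^{-1}b+\eps^{-2}(\Pi-1)$, where $b=2\pi n\cdot a$.

(i) Since the semigroups are contractions, it suffices to treat one mode. Let $\psi=(1+i\eps b)^{-1}$ and $\lambda=\Pi(b^2)=4\pi^2n\cdot Kn$. From $\psi-1=-i\eps b-\eps^2b^2\psi$ and $\Pi b=0$ we get
\[
G\psi=\eps^{-2}(\Pi\psi-1)=-\Pi(b^2\psi).
\]
By dominated convergence, $G\psi\to-\lambda$ and $\psi\to1$ in $L^2(\nu)$. Duhamel's formula then gives $\norm{e^{tG}\psi-e^{-\lambda t}\psi}\le T\norm{G\psi+\lambda\psi}\to0$.

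(ii) Let $p$ be the number of collisions in $[0,t]$. Let $s_0,\dots,s_p$ be the lengths of the free flights, and let $T_j$ be multiplication by $e^{-ibs_j/\eps}$. Then $e^{tG}=\bE[T_p\Pi T_{p-1}\cdots\Pi T_0]$. Set $y_j=|\Pi T_j1|^2\in[0,1]$. If $\Pi g=0$, the Cauchy--Schwarz inequality gives $|\Pi T_0g|^2\le(1-y_0)\norm g^2$. Hence, for $p\ge1$,
\[
\norm{T_p\Pi\cdots\Pi T_0g}^2\le(1-y_0)\,y_1\cdots y_{p-1}\norm g^2 .
\]
Given $p$, the variables $y_0,\dots,y_{p-1}$ are exchangeable. Moreover $\sum_{k<p}(1-y_k)\prod_{j<p,\,j\ne k}y_j\le1$, this being the probability that exactly one of $p$ independent events fails. So the conditional mean of the right-hand side is at most $\norm g^2/p$. As $p$ is Poisson with mean $t/\eps^2$,
\[
\norm{e^{tG}g}^2\le\bE\Big[\frac2{p+1}\Big]\norm g^2\le\frac{2\eps^2}t\norm g^2 .
\]
This bound does not depend on $n$, and (ii) follows.

(iii) On each mode, $\norm{\Pi e^{tG}(1-\Pi)}=\norm{(1-\Pi)e^{tG^*}1}\le1$. By (i) applied to $-a$, this quantity tends to $0$ uniformly in $t\le T$. Both statements follow from Parseval's identity.
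\end{proof}

\subsection{Invariance principle}

From here to the end of Section~\ref{sec:limit}, Assumptions~\ref{hyp:a}--\ref{hyp:init} hold. Let $n_\eps=\lfloor T/\eps^2\rfloor+1$, so that $\eps^2n_\eps\le T+1$. If $(y_k)$ are identically distributed and square integrable, then
\begin{equation}\label{eq:max}
\eps^2\,\E\max_{1\le k\le n_\eps}y_k^2\to0,
\end{equation}
because $\max_ky_k^2\le R^2+\sum_ky_k^2\one_{|y_k|>R}$ for every $R$.

Let $J_N$ be convolution with the Fej\'er kernel of order $N$. It has finite rank, it is a contraction on $L^2_x$ and on $L^\infty_x$, and it converges strongly to the identity on $L^2_x$. The next lemma is Hannan's invariance principle \cite{Han,DMV}. We include the proof because we need it jointly with the initial data.

\begin{lemma}\label{lem:ip}
For every $N$, $(\rho_0^\eps,J_N\zeta^\eps)$ converges in distribution to $(\rho_0,J_NW)$ in $L^2_x\times C([0,T]\times\T^d)$.
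\end{lemma}

\begin{proof}
Fix $j$ and consider $\eps\max_{l\le n_\eps}\norm{\sum_{k=1}^l(\bar d_{k,j}-\bar d_{k+j,j})}$. The sum is a difference of two martingales, so Doob's inequality bounds the $L^2(\Omega)$ norm of this quantity by $4\sqrt{T+1}\,\theta_j$. After cancellation the sum has at most $2j$ terms, so the same norm tends to $0$ by \eqref{eq:max}. We sum over $j$ by dominated convergence, and treat the last incomplete block with \eqref{eq:max}. This gives
\[
\sup_{t\le T}\Big\lVert\zeta^\eps(t)-\eps\sum_{1\le k\le t/\eps^2}D_k\Big\rVert\to0\quad\text{in probability.}
\]

Let $\phi:L^2_x\to[1,2]$ be continuous, and let $\P^\eps$ have density $\phi(\rho_0^\eps)/\E\phi(\rho_0^\eps)$ with respect to $\P$. This density is $\I$-measurable and bounded by $2$. Therefore $\eps\sum_{1\le k\le t/\eps^2}J_ND_k$ is a finite-dimensional martingale under $\P^\eps$. Its largest jump tends to $0$ in $L^1$, by \eqref{eq:max}. Its quadratic covariation at time $t$ converges in probability to $tJ_NQJ_N$, by the ergodic theorem. These are the hypotheses of the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK}. So the law of $J_N\zeta^\eps$ under $\P^\eps$ converges to the law of $J_NW$. Since $\phi$ is arbitrary, the joint convergence follows.
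\end{proof}

\section{Estimates along the particle paths}\label{sec:est}

\subsection{Martingale decomposition}

For each $N$, choose $\tau=\tau_N\in(0,1/N]$ such that
\begin{equation}\label{eq:tau}
\sup_{t\le\tau}\norm{(1-S(t))J_N}_{L^2_x\to L^2_x}\le N^{-2},
\end{equation}
and write $\us=\tau\lfloor s/\tau\rfloor$. We use three functionals of the form $B_t=\int_0^t\mathcal T_s[\xi^\eps(s)]\,ds$:
\begin{align*}
B&=A, &\mathcal T_su&=u(X_s);\\
B&=A^\delta, &\mathcal T_su&=\one_{s>\delta}\,u(X_s);\\
B&=A^N, &\mathcal T_su&=(J_Nu)(X_{\us}).
\end{align*}
By Lemma~\ref{lem:FK}, $h^\eps=h[h_0^\eps,A]$. Let $\EE$ denote expectation under $\P\otimes\mathbf P$.

Fix one of the three functionals. For a block $u$, set
\[
\langle u\rangle^B_k=\int_0^1\mathcal T_{\eps^2(k-1+r)}[u(r)]\,dr .
\]
Each $X_s$ is uniformly distributed. Hence $\langle u\rangle_k^B$ is unchanged almost surely if $u$ is modified on a null set, and
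\begin{equation}\label{eq:dom}
|\langle u\rangle^B_k|\le\tn u\quad\text{a.s.}
\end{equation}
For the same reason, $u\mapsto\langle u\rangle_k^B$ is a contraction from $L^1(\Omega\times[0,1)\times\T^d)$ to $L^1(\Omega\times\Omega')$. By Fubini's theorem, it commutes with conditional expectations in $\omega$.

In case (a) of Assumption~\ref{hyp:init}, let $e_k=0$ and $\chi_{k,j}=1$. In case (b), let $e_k=\E[m_k|\F_0]$ and $\chi_{k,j}=\one_{j<k}$. In both cases $m_k=e_k+\sum_j\chi_{k,j}d_{k,j}$ for $k\ge1$. For each $j$, the process
\[
Y^B_j(l)=\eps\sum_{k=1}^l\chi_{k,j}\langle d_{k,j}\rangle^B_k,\qquad l\ge0,
\]
is a martingale for the filtration $\mathcal G^j_l=(\I\vee\F_{l-j})\otimes\F'$. Since $B_{l\eps^2}=\eps\sum_{k=1}^l\langle m_k\rangle_k^B$, we have
\begin{equation}\label{eq:dec}
\sup_{t\le T}\Big|B_t-\sum_jY^B_j(\lfloor t/\eps^2\rfloor)\Big|\le r^\eps:=\eps\max_{1\le k\le n_\eps}\tn{m_k}+\eps\sum_{k\ge1}\tn{e_k}.
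\end{equation}
By \eqref{eq:max}, and by \eqref{eq:gordin} in case (b), $r^\eps\to0$ in probability.

Call \emph{weight} a nonnegative, integrable, $\I\otimes\F'$-measurable random variable $w$. Weights are $\mathcal G_0^j$-measurable for every $j$. Multiplying $\P\otimes\mathbf P$ by a weight therefore preserves martingales and supermartingales.

\subsection{Exponential moments}

We may assume $\Theta>0$, and we discard the indices $j$ with $\theta_j=0$. Let $\alpha_j=\theta_j/\Theta$ and
\[
\Gamma^\eps_j=\eps^2\sum_{k=1}^{n_\eps}\Big(\tn{d_{k,j}}^2+\E\big[\tn{d_{k,j}}^2\big|\F_{k-j-1}\big]\Big),\qquad
\Omega^\eps_\Lambda=\Big\{\sum_j\frac{\Gamma^\eps_j}{\alpha_j}\le\Lambda,\ r^\eps\le1\Big\}.
\]
The event $\Omega_\Lambda^\eps$ depends only on the noise. Since $\E\Gamma_j^\eps\le2(T+1)\theta_j^2$, Markov's inequality gives
\begin{equation}\label{eq:good}
\liminf_{\eps\to0}\P(\Omega^\eps_\Lambda)\ge1-2(T+1)\Theta^2/\Lambda .
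\end{equation}

\begin{lemma}\label{lem:exp}
For $B\in\{A,A^\delta,A^N\}$, every weight $w$ and every $p>0$,
\[
\EE\Big[w\,\one_{\Omega^\eps_\Lambda}\sup_{t\le T}e^{pB_t}\Big]\le2e^{p^2\Lambda+p}\,\EE w .
\]
\end{lemma}

\begin{proof}
For all real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. For $x\ge0$ this follows from $\log(1+x)\ge x-x^2/2$, and for $x\le0$ from $e^x\le1+x+x^2/2$. Consequently, if $(\Delta_k)$ are square integrable martingale differences for a filtration $(\mathcal G_k)$, then
\[
\mathcal E(l)=\exp\sum_{k=1}^l\Big(\Delta_k-\tfrac12\Delta_k^2-\tfrac12\EE[\Delta_k^2|\mathcal G_{k-1}]\Big)
\]
is a positive supermartingale starting from $1$. By the maximal inequality, $\sup_l\mathcal E(l)$ exceeds $\lambda$ with probability at most $1/\lambda$. Hence $\sup_l\mathcal E(l)^{1/2}$ has mean at most $2$.

Let $\mathcal E_j$ be this supermartingale for the increments of $2pY^B_j/\alpha_j$. Working under the weighted measure, we get $\EE[w\sup_l\mathcal E_j(l)^{1/2}]\le2\EE w$. By \eqref{eq:dom}, for $l\le n_\eps$,
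\[
\mathcal E_j(l)^{1/2}\ge\exp\Big(\frac{pY^B_j(l)}{\alpha_j}-\frac{p^2\Gamma_j^\eps}{\alpha_j^2}\Big).
\]
Since $\sum_j\alpha_j=1$, convexity of the exponential gives
\[
\exp\Big(p\sum_jY^B_j(l)-p^2\sum_j\frac{\Gamma^\eps_j}{\alpha_j}\Big)\le\sum_j\alpha_j\,\mathcal E_j(l)^{1/2}.
\]
The lemma now follows from \eqref{eq:dec} and the definition of $\Omega^\eps_\Lambda$.
\end{proof}

\subsection{Approximation of the solution}

\begin{proposition}\label{prop:approx}
For every $\kappa>0$,
\begin{gather}
\lim_{N\to\infty}\limsup_{\eps\to0}\P\Big(\sup_{t\le T}\norm{h[\rho_0^\eps,A](t)-h[\rho_0^\eps,A^N](t)}>\kappa\Big)=0,\label{eq:app1}\\
\lim_{\eps\to0}\P\Big(\sup_{t\le T}\norm{h[(1-\Pi)h_0^\eps,A](t)-\ell^\eps(t)}>\kappa\Big)=0.\label{eq:app2}
\end{gather}
\end{proposition}

\begin{proof}
We may multiply the data by the indicator of an $\I$-measurable event of probability arbitrarily close to $1$. So we assume that $\norm{h_0^\eps}\le R$ and that $\rho_0^\eps$ lies in a fixed compact set $\mathcal K\subset L^2_x$.

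\paragraph{Step 1: reduction to the exponents.}
Let $g$ be $\I$-measurable with $\norm g\le R$, and let $w=g(Z_0)^2$. Then $w$ is a weight and $\bE w\le R^2$. For $B\in\{A^\delta,A^N\}$, set
\[
\Delta(w,B)=\EE\Big[w\,\Big(1\wedge\sup_{t\le T}|A_t-B_t|^2\Big)\Big].
\]
We have $(e^x-e^y)^2\le(1\wedge|x-y|^2)\max(e^{2x},e^{2y})$. Therefore \eqref{eq:jensen}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:exp} with $p=4$ give
\begin{equation}\label{eq:red}
\E\Big[\one_{\Omega^\eps_\Lambda}\sup_{t\le T}\norm{h[g,A](t)-h[g,B](t)}^2\Big]\le C_\Lambda R\,\Delta(w,B)^{1/2}.
\end{equation}
Next, \eqref{eq:dec} and the inequalities of Minkowski and Doob give, for any weight $w$ with $\bE w\le R^2$,
\begin{equation}\label{eq:doob}
\Delta(w,B)\le8R^2\,\E[1\wedge(r^\eps)^2]+8\bigg(\sum_j\Big(\eps^2\sum_{k=1}^{n_\eps}\EE\Big[w\big(\langle d_{k,j}\rangle^A_k-\langle d_{k,j}\rangle^B_k\big)^2\Big]\Big)^{1/2}\bigg)^2 .
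\end{equation}
The first term on the right tends to $0$ with $\eps$.

\paragraph{Step 2: proof of \eqref{eq:app1}.}
Fix $N$. Since $J_N$ has finite rank, \eqref{eq:tau} and Lemma~\ref{lem:det}(i) give $\sup_{t\le\tau}\norm{(1-S^\eps(t))J_N}\le2N^{-2}$ for small $\eps$. By \eqref{eq:markov}, for $u\in L^2_x$,
\[
\bE|J_Nu(X_s)-J_Nu(X_{\us})|^2=2\big(J_Nu,(1-S^\eps(s-\us))J_Nu\big)\le4N^{-2}\norm u^2 .
\]
Hence
\[
\big(\bE|u(X_s)-J_Nu(X_{\us})|^2\big)^{1/2}\le\omega_N(u):=\norm{u-J_Nu}+2N^{-1}\norm u .
\]
Let $\theta_j^N$ be the $L^2(\Omega)$ norm of $\int_0^1\omega_N(d_{0,j}(r))\,dr$. By Minkowski's inequality, stationarity and \eqref{eq:doob},
\[
\limsup_{\eps\to0}\Delta(1,A^N)\le8(T+1)\Big(\sum_j\theta_j^N\Big)^2 .
\]
Now $\omega_N(u)\le4\norm u$ and $\omega_N(u)\to0$. By dominated convergence, $\theta_j^N\le4\theta_j$ tends to $0$ for each $j$, and then $\sum_j\theta_j^N\to0$.

For $w=\rho_0^\eps(X_0)^2$ and any $M>0$,
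\[
\Delta(w,A^N)\le M^2\Delta(1,A^N)+\sup_{u\in\mathcal K}\int u^2\one_{|u|>M}\,dx .
\]
The last term tends to $0$ as $M\to\infty$, by compactness. Thus $\lim_N\limsup_\eps\Delta(w,A^N)=0$, and \eqref{eq:app1} follows from \eqref{eq:red} and \eqref{eq:good}.

\paragraph{Step 3: proof of \eqref{eq:app2}.}
Take $g=(1-\Pi)h_0^\eps$ and $B=A^\delta$. In \eqref{eq:doob}, the difference $\langle d_{k,j}\rangle^A_k-\langle d_{k,j}\rangle^B_k$ vanishes unless $k<\delta/\eps^2+1$. It is always bounded by $\tn{d_{k,j}}$, which does not depend on the particle. Therefore
\[
\limsup_{\eps\to0}\Delta(w,A^\delta)\le8R^2\Theta^2\delta .
\]
By \eqref{eq:red} and \eqref{eq:good}, it remains to show that, for fixed $\delta$, $h[g,A^\delta]-\ell^\eps$ tends to $0$ in probability, uniformly on $[0,T]$.

This difference vanishes on $[0,\delta]$. For $t\ge\delta$, the Markov property gives
\[
h[g,A^\delta](t)(Z_t)=\bE\big[\ell^\eps(\delta)(Z_\delta)\,e^{A^\delta_t}\,\big|\,Z_t\big].
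\]
We apply Jensen's inequality, Lemma~\ref{lem:exp} with the weight $\ell^\eps(\delta)(Z_\delta)^2$, and Lemma~\ref{lem:det}(ii), and obtain
\[
\E\Big[\one_{\Omega_\Lambda^\eps}\sup_{\delta\le t\le T}\norm{h[g,A^\delta](t)}^2\Big]\le C_\Lambda\E\norm{\ell^\eps(\delta)}^2\le2C_\Lambda R^2\eps^2/\delta .
\]
Since also $\sup_{t\ge\delta}\norm{\ell^\eps(t)}^2\le2R^2\eps^2/\delta$, the proof is complete.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

\subsection{Convergence of the splitting scheme}

Let $t_i=i\tau_N$. For $u_0\in L^2_x$ and $z\in C([0,T]\times\T^d)$, define $u=\Psi^\eps_N(u_0,z)\in C([0,T],H)$ by $u(0)=u_0$ and
\[
u(t)=S^\eps(t-t_i)\big[e^{z(t)-z(t_i)}u(t_i)\big],\qquad t\in[t_i,t_{i+1}].
\]
Define $\Psi_N$ in the same way, with $S$ in place of $S^\eps$. On $[t_i,t_{i+1}]$ we have $A^N_t-A^N_{t_i}=(J_N\zeta^\eps(t)-J_N\zeta^\eps(t_i))(X_{t_i})$. So \eqref{eq:markov} and the Markov property give
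\[
h[\rho_0^\eps,A^N]=\Psi_N^\eps(\rho_0^\eps,J_N\zeta^\eps).
\]

\begin{lemma}\label{lem:split1}
For every $N$, $h[\rho_0^\eps,A^N]$ converges in distribution to $\Psi_N(\rho_0,J_NW)$ in $C([0,T],H)$.
\end{lemma}

\begin{proof}
If $(u_0^\eps,z^\eps)\to(u_0,z)$, then $\Psi^\eps_N(u_0^\eps,z^\eps)\to\Psi_N(u_0,z)$. This follows by induction on $i$ from Lemma~\ref{lem:det}(i), because $\{e^{z(t)-z(t_i)}\Psi_N(u_0,z)(t_i):t\in[t_i,t_{i+1}]\}$ is compact in $L^2_x$. Lemma~\ref{lem:ip} and the extended continuous mapping theorem give the result.
\end{proof}

\begin{lemma}\label{lem:split2}
For every $t\le T$, $\Psi_N(\rho_0,J_NW)(t)\to\rho(t)$ in probability in $L^2_x$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By localization, we may assume that $\norm{\rho_0}$ is bounded. Then $\rho$ is continuous in mean square. Write $W^N=J_NW$, $u=\Psi_N(\rho_0,W^N)$ and $y(s)=e^{W^N(s)-W^N(\us)}u(\us)$. The function $F^N(x)=\E(J_ND_0)(x)^2$ is bounded by $\Theta^2$ and tends to $F$ in $L^1_x$.

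For each $x$, the variable $W^N(s,x)-W^N(\us,x)$ is centered Gaussian, has variance at most $\Theta^2(s-\us)$, and is independent of $u(\us)$. Hence, with $C$ independent of $N$,
\[
\E\norm{u(s)}^2\le\E\norm{y(s)}^2\le e^{2\Theta^2s}\E\norm{\rho_0}^2,\qquad\E\norm{y(s)-u(\us)}^2\le C\tau_N .
\]
It\^o's formula on each interval $[t_i,t_{i+1}]$ gives
\[
u(t)=S(t)\rho_0+\int_0^tS(t-\us)\Big(\tfrac12F^Ny(s)\,ds+y(s)\,dW^N(s)\Big).
\]
We subtract the mild form of \eqref{eq:lim} and write $y=(y-\rho)+\rho$. Let $D$ be an independent copy of $D_0$, which has covariance $Q$. The It\^o isometry gives
\[
\E\norm{u(t)-\rho(t)}^2\le C\int_0^t\E\norm{y(s)-\rho(s)}^2ds+C\beta_N,
\]
where
\[
\beta_N=\int_0^T\Big(\E\norm{S(s-\us)[\rho(s)F^N]-\rho(s)F}^2+\E\norm{S(s-\us)[\rho(s)J_ND]-\rho(s)D}^2\Big)ds .
\]
We have $|J_ND|\le\norm D_\infty$, and $J_ND\to D$ in $L^2_x$. Since $S$ is strongly continuous, $\beta_N\to0$ by dominated convergence. Finally, $\E\norm{y(s)-\rho(s)}^2\le2\E\norm{u(\us)-\rho(\us)}^2+o(1)$, uniformly in $s$. Gronwall's lemma then gives $\sup_{t\le T}\E\norm{u(t)-\rho(t)}^2\to0$.
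\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P^\eps$ and $P_N$ be the laws of $h[\rho_0^\eps,A]$ and $\Psi_N(\rho_0,J_NW)$ on the Polish space $C([0,T],H)$. Let $\mathrm d$ be the Prokhorov distance, which is complete. By \eqref{eq:app1} and Lemma~\ref{lem:split1},
\[
\lim_{N\to\infty}\limsup_{\eps\to0}\mathrm d(P^\eps,P_N)=0 .
\]
So $(P_N)$ is a Cauchy sequence, and $P^\eps$ converges to its limit $P$. By Lemma~\ref{lem:split2}, $P$ has the finite-dimensional marginals of $\rho$. Hence $P$ is the law of $\rho$.

By linearity,
\[
h^\eps-\ell^\eps=h[\rho_0^\eps,A]+\big(h[(1-\Pi)h_0^\eps,A]-\ell^\eps\big),
\]
and the last bracket tends to $0$ in probability by \eqref{eq:app2}. This proves the main assertion. The bound on $\ell^\eps$ is Lemma~\ref{lem:det}(ii), and it implies (i). Assertions (ii) and (iii) follow from Lemma~\ref{lem:det}(iii) applied to $\Pi\ell^\eps$. \qed

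\begin{remark}
When $h_0^\eps=\rho_0^\eps$, the proof uses the collision model in two places only. The first is the representation \eqref{eq:markov} by a stationary Markov process of law $dx\otimes\nu$. The second is the convergence in Lemma~\ref{lem:det}(i). For such data, the theorem therefore holds for any collision operator and scaling with these two properties. The operator $\dv(K\nabla\cdot)$ is then replaced by the generator of the limiting semigroup.
\end{remark}

\section{Arbitrary driving terms}\label{sec:path}

We prove Theorem~\ref{thm:path} by the change of unknown of Doss and Sussmann \cite{Doss,Sus}. The bound \eqref{eq:energy} below is essentially \cite[Proposition 3.6]{RR}. What we add is a stability estimate that is uniform in $\eps$.

Call $z\in\Z$ \emph{regular} if $\partial_tz\in L^1([0,T],C^1(\T^d))$. For such $z$, let $U^\eps(g,z)$ be the solution of \eqref{eq:h} with potential $\partial_tz$ and initial datum $g$.

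\begin{lemma}\label{lem:lip}
Let $z_1,z_2$ be regular, with $\norm{z_i}_\Z\le\Lambda$. There is a constant $C=C(\Lambda,T,\norm a_\infty)$ such that, for all $t\le T$ and all $\eps$,
\[
\norm{U^\eps(g,z_1)(t)}\le C\norm g,\qquad\norm{U^\eps(g,z_1)(t)-U^\eps(g,z_2)(t)}\le C\norm{z_1-z_2}_\Z\norm g .
\]
\end{lemma}

\begin{proof}
The chain rule gives
\[
\int_0^t\partial_tz(s,X_s)\,ds=z(t,X_t)-\eps^{-1}\int_0^ta(v_s)\cdot\nabla z(s,X_s)\,ds .
\]
By Lemma~\ref{lem:FK}, it follows that $U^\eps(g,z_i)=e^{z_i}u_i$, where
\[
\partial_tu_i=\mathcal L^\eps u_i-\eps^{-1}(a\cdot\nabla z_i)u_i,\qquad u_i(0)=g .
\]
Write $u^\perp=(1-\Pi)u$. Since $\Pi a=0$, every bounded vector field $b(x)$ satisfies
\begin{equation}\label{eq:cross}
|((a\cdot b)u,u')|\le\norm a_\infty\norm b_\infty\big(\norm{u^\perp}\norm{u'}+\norm u\norm{u'^\perp}\big).
\end{equation}
The transport operator is skew-adjoint, so the energy identity holds for mild solutions. With \eqref{eq:cross}, it yields
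\[
\frac d{dt}\norm{u_i}^2+\frac2{\eps^2}\norm{u_i^\perp}^2\le\frac C\eps\norm{u_i}\norm{u_i^\perp}\le\frac1{\eps^2}\norm{u_i^\perp}^2+C\norm{u_i}^2 .
\]
Therefore
\begin{equation}\label{eq:energy}
\sup_{t\le T}\norm{u_i(t)}^2+\eps^{-2}\int_0^T\norm{u_i^\perp}^2dt\le C\norm g^2 .
\end{equation}
Let $e=u_1-u_2$ and $\gamma=\norm{z_1-z_2}_\Z$. Then $e$ solves the equation of $u_1$ with zero datum and source $-\eps^{-1}a\cdot\nabla(z_1-z_2)\,u_2$. The same computation gives
\begin{align*}
\frac d{dt}\norm e^2+\frac1{\eps^2}\norm{e^\perp}^2&\le C\norm e^2+\frac{C\gamma}\eps\big(\norm{u_2^\perp}\norm e+\norm{u_2}\norm{e^\perp}\big)\\
&\le C\norm e^2+\frac1{\eps^2}\norm{e^\perp}^2+C\gamma^2\big(\eps^{-2}\norm{u_2^\perp}^2+\norm{u_2}^2\big).
\end{align*}
Gronwall's lemma and \eqref{eq:energy} give $\norm{e(t)}\le C\gamma\norm g$. Multiplying by $e^{z_i}$ gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
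First let $h_0^\eps$ be deterministic and bounded, with $\rho_0^\eps\to\rho_0$. Let $z\in\Z$ be smooth, and set $\xi=\partial_tz$ and $\rho=\Phi(\rho_0,z)$. By Duhamel's formula, $e^\eps=U^\eps(h_0^\eps,z)-\ell^\eps-\rho$ satisfies
\[
e^\eps(t)=S^\eps(t)\rho_0^\eps-S(t)\rho_0+\int_0^t(S^\eps-S)(t-s)[\xi\rho](s)\,ds+\int_0^tS^\eps(t-s)[\xi(e^\eps+\ell^\eps)](s)\,ds .
\]
Lemma~\ref{lem:det}(i)--(ii) and Gronwall's lemma show that $e^\eps\to0$ in $C([0,T],H)$.

In particular, the estimates of Lemma~\ref{lem:lip} pass to $\Phi$ for smooth $z$. Smooth functions are dense in $\Z$ and $\Phi$ is linear in $\rho_0$, so $\Phi$ has a locally Lipschitz extension. Now let $z^\eps$ be regular, with $z^\eps\to z$ in $\Z$. Approximating $z$ by smooth functions and using Lemma~\ref{lem:lip}, we obtain
\[
U^\eps(h_0^\eps,z^\eps)-\ell^\eps\to\Phi(\rho_0,z)\quad\text{in }C([0,T],H).
\]

By a subsequence argument, $U^\eps(g,z)-S^\eps(\cdot)(1-\Pi)g-\Phi(\Pi g,z)\to0$ uniformly over all $g$ in a bounded set and all regular $z$ such that $(\Pi g,z)$ lies in a given compact set. In the random case, tightness then shows that $h^\eps-\ell^\eps-\Phi(\rho_0^\eps,\zeta^\eps)\to0$ in probability. The continuous mapping theorem gives the convergence of $h^\eps-\ell^\eps$. Assertions (i)--(iii) follow as before.

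Finally, let $\zeta$ be a Wiener process independent of $\rho_0$. Let $(\eta_k)$ be i.i.d.\ copies of its increment over a unit time, independent of $\rho_0$, and take $m_k=\eta_k$ and $h_0^\eps=\rho_0$. Theorem~\ref{thm:main} applies to this noise, with $Q$ the covariance of $\zeta$. On the other hand, $\zeta^\eps$ has the law of the piecewise linear interpolation of $\zeta$ with mesh $\eps^2$, so it converges in distribution to $\zeta$ in $\Z$. The two limits of $h^\eps$ must have the same law, which is the last assertion.
\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. By Lemma~\ref{lem:FK}, the mass at time $1$ is $\bE e^{A_1}$.

\subsection{The second moment}

For $i\ge2$, let $\lambda_i=i^{-4}$, $\eps_i=n_i^{-1/2}$ and $b_i=i/\eps_i$. We choose the integers $n_i$ so large that $\sum_i1/n_i\le1$, $\eps_i\le\lambda_i/4$ and $\psi(b_i)\le i^{-4}b_i^2$.

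Let $\eta_k=(I_k,y_k,s_k)$ be i.i.d., with independent components. Here $\P(I_k=i)=1/n_i$ for $i\ge2$ and $I_k=0$ otherwise, $y_k$ is uniform on $\T$, and $s_k$ is a symmetric sign. Set $m_k=0$ if $I_k=0$, and
\[
m_k(r,x)=s_kb_i\,\one_{\dist(x,y_k)\le\lambda_i/2}\quad\text{if }I_k=i\ge2 .
\]
Then $\E\,m(t,x)^2=\sum_ii^{-2}$ and $\E\psi(\tn{m_0})\le\psi(0)+\sum_ii^{-2}$.

Take $\eps=\eps_i$. With probability at least $1/2$, there is a first $k\in\{1,\dots,n_i\}$ with $I_k=i$. We condition on all the $(I_l,y_l)$, and consider the particle event
\[
\mathcal E=\{\dist(X_{(k-1)\eps^2},y_k)\le\lambda_i/4\},\qquad\mathbf P(\mathcal E)=\lambda_i/2 .
\]
During one block the particle moves by at most $\eps\le\lambda_i/4$. On $\mathcal E$ it therefore stays in the support of $m_k$. Thus $\bE[A_1|\mathcal E]=is_k+\sum_{l\ne k}c_ls_l$, where the coefficients $c_l$ do not depend on the signs. By symmetry, this is at least $i$ with conditional probability at least $1/4$. Jensen's inequality then shows that, with probability at least $1/8$,
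\[
\bE e^{A_1}\ge\mathbf P(\mathcal E)\,e^{\bE[A_1|\mathcal E]}\ge\tfrac12i^{-4}e^i .
\]
This proves (i).

\subsection{The summability condition}

Let $m_k=\sum_{j\ge0}c_j\eta_{k-j}$, where the $\eta_k$ are independent standard Gaussian variables. Then $d_{k,j}=c_j\eta_{k-j}$, so $\theta_j=c_j$. The mass is $e^{\zeta^\eps(1)}$. For $\eps=n^{-1/2}$, the variable $\zeta^\eps(1)$ is centered Gaussian with variance
\[
\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)\sum_jc_jc_{j+|l|}\longrightarrow\Big(\sum_jc_j\Big)^2=\infty .
\]
This proves (ii).

\subsection{The invariance principle in H\"older spaces}

Fix a smooth, nonconstant, $1$-periodic function $\chi$ that vanishes near the integers. For $i\ge1$, set
\[
n_i=2^{i^2},\qquad p_i=2^{-i},\qquad\delta_i=2^i/n_i\le1 .
\]
Let $z_i$ be the $1$-periodic function equal to $\chi(n_i^2t)$ on $[0,p_i]$ and to $0$ on $[p_i,1]$. It is smooth, because $n_i^2p_i$ is an integer. Choose $0<\eps_i\le n_i^{-i}$ such that $1,\eps_1^2,\eps_2^2,\dots$ are rationally independent. With $(U_i)$ independent and uniform on $[0,1]$, define
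\[
m(t,x)=\sum_{i\ge1}\eps_i\delta_i\,z_i'(\eps_i^2t+U_i)\cos(2\pi n_ix).
\]
The series and all its derivatives converge uniformly, with deterministic bounds. The process is centered and stationary. It satisfies Assumption~\ref{hyp:mom}, with the ergodic rotation $\eta_k=(U_i+k\eps_i^2\bmod1)_i$.

\paragraph{Step 1: convergence of $\zeta^\eps$.}
We have
\[
\zeta^\eps(t,x)=\sum_i\frac\eps{\eps_i}\delta_i\big[z_i(\eps_i^2t/\eps^2+U_i)-z_i(U_i)\big]\cos(2\pi n_ix).
\]
Each term tends to $0$ with $\eps$. If $\eps/\eps_i\le p_i^{-1/2}$, the $C^\beta$ norm of the $i$-th term is at most
\[
C\delta_ip_i^{-1/2}n_i^\beta=C\,2^{3i/2-(1-\beta)i^2}.
\]
Otherwise, the argument of $z_i$ ranges over an interval of length at most $Tp_i$. The $i$-th term then vanishes on $[0,T]$, except with probability at most $(1+T)p_i$. Both bounds are summable in $i$ and independent of $\eps$. Hence $\zeta^\eps\to0$ in probability in $C([0,T],C^\beta(\T))$ for every $\beta<1$.

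\paragraph{Step 2: growth of the mass.}
We use an entropy lower bound of Donsker--Varadhan type. Take $\eps=\eps_i$, drop the index $i$, and set $y(t)=z_i(t+U_i)$. The potential $\xi^\eps$ equals $\delta y'(t)\cos(2\pi nx)$, plus terms orthogonal to $1$ and to $\cos(2\pi nx)$. For a small constant $c>0$, let
\[
\varrho=1+\frac{c\delta}{n^2}\,y'(t)\cos(2\pi nx),\qquad j=-\frac{c\delta}{2\pi n^3}\,y''(t)\sin(2\pi nx),\qquad\phi=\varrho+\eps vj .
\]
Then $\partial_t\varrho+\partial_xj=0$, and therefore
\[
\partial_t\phi+\eps^{-1}v\,\partial_x\phi=\eps^{-1}vg,\qquad g=\partial_x\varrho+\eps^2\partial_tj .
\]
We have $|y^{(r)}|\le C_rn^{2r}$ and $\eps n\le1$. So $1/2\le\phi\le2$ if $c$ is small, and $|g|+|j|\le Cc\delta n$, with $C$ depending only on $\chi$. Moreover, $g$ and $j$ vanish for $t\in[0,1]$ outside a set of measure $p$.

The solution $h=h^\eps$ is smooth and positive. Write $h_\pm$ and $\phi_\pm$ for the values at $v=\pm1$, and let $\lambda=\log(h_+/h_-)$. Equation \eqref{eq:h} and an integration by parts give
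\[
\frac d{dt}\iint\phi\log h\,dx\,d\nu=\int\Big(\varrho\,\xi^\eps+\frac{g\lambda}{2\eps}+\frac{\phi_+(e^{-\lambda}-1)+\phi_-(e^\lambda-1)}{4\eps^2}\Big)dx .
\]
Since $\phi_\pm\ge1/2$ and $e^x\ge1+x$, the last numerator is at least
\[
(\phi_--\phi_+)\lambda+\tfrac12(e^\lambda+e^{-\lambda}-2)\ge-2\eps j\lambda+\tfrac12\lambda^2 .
\]
Minimizing over $\lambda$, we see that the integrand is at least $\varrho\xi^\eps-\frac12(g-j)^2$. We integrate over $t\in[0,1]$, using $h(0)=1$ and $\int_0^1y'^2=n^4p\int_0^1\chi'^2$:
\[
\iint\phi(1)\log h(1)\,dx\,d\nu\ge\Big(\frac c2\int_0^1\chi'^2-Cc^2\Big)\delta^2n^2p=c'\,2^i .
\]
For $c$ small, $c'$ is positive and independent of $i$. Finally, $\phi(1)$ is a probability density bounded by $2$. Jensen's inequality gives, for every realization of the noise,
\[
\int\rho^{\eps_i}(1,x)\,dx\ge\tfrac12\exp(c'2^i).
\]
This proves (iii) and completes the proof of Theorem~\ref{thm:sharp}. \qed

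\end{document}
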